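\documentclass[reqno,11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[scale=0.73]{geometry}

\newcommand{\IC}{\mathbb C}
\newcommand{\IF}{\mathbb F}
\newcommand{\IP}{\mathbb P}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\co}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Fundamental groups and holomorphic forms]{On the fundamental groups of Ricci-flat K\"ahler manifolds with few holomorphic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

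\begin{abstract}
We show that every finite solvable group is contained in the finite fundamental group of a projective manifold with numerically trivial canonical class which carries, up to scale, only one non-constant holomorphic form. For an arbitrary finite group we obtain a number of forms that depends only on the primes occurring in the non-abelian composition factors. We also construct Calabi-Yau manifolds, with trivial canonical bundle and no holomorphic forms of intermediate degree, whose finite fundamental groups involve arbitrarily many primes. The manifolds are free quotients of products of Fermat complete intersections and of higher-dimensional analogues of Schoen's fiber products. Their holonomy is reducible.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the finite groups that can occur in the fundamental group of a Calabi-Yau manifold when the dimension is unrestricted. By a \emph{Calabi-Yau manifold} we mean a smooth complex projective variety $X$ with trivial canonical bundle and with $H^0(X,\Omega^i_X)=0$ for $0<i<\dim X$. The vanishing condition is the difficult one to meet. We show in theorem \ref{t:main} that for all solvable groups it can be met up to two forms, and in theorem \ref{t:cy} that for a large class of abelian groups it can be met exactly.

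\subsection{Motivation}

Non-simply connected Calabi-Yau threefolds are needed for Wilson lines in heterotic compactifications, and they are scarce. Bouchard and Donagi \cite{BD} classified the free abelian quotients of Schoen's smooth fiber products \cite{Schoen} that preserve the fibrations, and found eight groups, all of order at most $9$. Non-abelian groups were found by Beauville \cite{Beauville}, by Borisov and Hua \cite{BH} and by Braun \cite{Braun1,Braun2}. All of these groups have order at most $64$, divisible by at most two primes. The threefolds with infinite fundamental group are classified in \cite{OS,HK}.

For projective manifolds in general there is no restriction: Serre \cite{Serre} realized every finite group as a fundamental group. One would like to know whether the scarcity of Calabi-Yau groups is an effect of low dimension or of the Calabi-Yau condition itself.

Triviality of the canonical bundle is not an obstacle. Each cyclic group of prime order acts freely on some Calabi-Yau manifold, and by inducing these actions one makes any finite group $G$ act freely on a product of Calabi-Yau manifolds. But this product has at least $|G|/p$ factors, where $p$ is the least prime dividing $|G|$, so the quotient has at least $2^{|G|/p}/|G|$ independent holomorphic forms when $G$ acts on them by permutations. The problem is to remove these forms while keeping the action free.

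\subsection{Geometric setup}

For a projective manifold $X$ write
\[
R(X)=\bigoplus_{i\ge0}H^0(X,\Omega^i_X).
\]
Thus $X$ is Calabi-Yau when $K_X$ is trivial and $\dim R(X)=2$. We construct free actions of finite groups on products of simply connected Calabi-Yau manifolds, with the following outcome.

\begin{itemize}
\item Every finite solvable group is contained in the finite fundamental group of a manifold $X$ with $2K_X=0$ and $\dim R(X)=2$. The same holds with $K_X=0$ and $\dim R(X)=4$.
\item For an arbitrary finite group these dimensions become $2^{s+1}$ and $2^{s+2}$, where $s$ is the number of odd primes dividing the order of a non-abelian composition factor.
\item Every finite abelian group whose order involves only primes $p\equiv3\pmod 4$ is the commutator subgroup of the finite fundamental group of a Calabi-Yau manifold.
\end{itemize}

These results fall short of a Calabi-Yau version of Serre's theorem. The first two realize subgroups rather than whole fundamental groups, on manifolds which are not Calabi-Yau in the above sense. In all three the universal cover is a product, so the holonomy is smaller than $SU(n)$, and we obtain no new threefolds. We do not decide whether every finite group occurs for holonomy $SU(n)$.

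Several ingredients have close precedents. The blocks of section \ref{s:schoen} extend two known threefolds: the $\IZ_6$ quotient in \cite{BD} defined by torsion sections, and the $\IZ_{10}$ quotient of a complete intersection in $(\IP^1)^5$ in \cite{CD}. Those of section \ref{s:fermat} are generalized Fermat manifolds, whose free automorphisms are studied in \cite{BPS}; the use of the regular representation there follows \cite{Beauville}. The extension in lemma \ref{l:ext} is modeled on the standard construction of Bieberbach groups with given holonomy \cite{Charlap}. The pattern of signs in theorem \ref{t:cy} is that of the flat Hantzsche-Wendt manifolds \cite{Sz,Halenda}.

\subsection{Outline}

Section \ref{s:prelim} collects the facts that we use. Sections \ref{s:schoen} and \ref{s:fermat} construct the two kinds of factors. Section \ref{s:wreath} constructs the groups. The theorems are stated and proved in section \ref{s:main}, which ends with examples. Open questions are listed in section \ref{s:outlook}.

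\subsection{A short guide to the argument}

For each prime $p$ we find a simply connected Calabi-Yau manifold on which $\IZ_p$ acts freely, together with an automorphism of $2$-power order that normalizes $\IZ_p$ and changes the sign of the volume form.

A solvable group $G$ acts on a rooted tree, rotating the edges below each vertex by a cyclic group of prime order. We place one of these manifolds at each interior vertex and take the product. A non-trivial element of $G$ has no fixed point, because it acts freely on the factor at a highest vertex where it rotates the edges.

We then enlarge $G$ by all the rotations and all the sign changes. This removes every non-constant holomorphic form. Elements of odd order still act freely, for the same reason as before, but some involutions do not. We replace these by elements of order $4$, using an extension that splits over $G$. One further factor, an intersection of quadrics, makes the kernel of the extension act freely. The volume form of that factor is the only form that survives.

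A non-abelian composition factor creates elements of odd order with fixed points, and each odd prime so involved costs one more factor.

\section{Preliminaries}\label{s:prelim}

All varieties are complex, and $\IZ_n$ denotes the cyclic group of order $n$.

\subsection{Blocks}

\begin{definition}
A \emph{block} is a simply connected Calabi-Yau manifold $Z$ of odd dimension at least $3$. We write $\omega_Z$ for a holomorphic volume form, and define a character $\eps$ of the automorphism group by $g^*\omega_Z=\eps(g)\,\omega_Z$.
\end{definition}

\begin{lemma}\label{l:free}
If a finite group $H$ acts freely on a block $Z$, then $\eps$ is trivial on $H$.
\end{lemma}

\begin{proof}
We have $\chi(\co_Z)=0$, hence $\chi(\co_{Z/H})=0$. If $\omega_Z$ were not invariant, this number would be $1$.
\end{proof}

\subsection{Products}\label{s:products}

By the K\"unneth formula, $R(F\times F')=R(F)\otimes R(F')$. If $F$ is a product of blocks, then $R(F)$ is the exterior algebra on their volume forms. In particular the wedge product gives a perfect pairing of $R(F)$ with itself, with values in $H^0(F,K_F)$. If a finite group $\Gamma$ acts freely on such an $F$, then $F/\Gamma$ is a projective manifold with
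\[
\pi_1(F/\Gamma)=\Gamma,\qquad R(F/\Gamma)=R(F)^\Gamma .
\]

\subsection{Results that we quote}\label{s:quote}

We use Bertini's theorem, the simple connectivity of Fano manifolds, and the following four facts.

\begin{enumerate}
\item[(L)] An effective ample divisor in a projective manifold of dimension at least $3$ is connected and has the same fundamental group as the manifold. The divisor may be singular \cite[\S3.1]{Laz}.
\item[(S)] A surjective morphism of connected projective algebraic sets, all of whose fibers are connected and simply connected, induces an isomorphism on fundamental groups. This is a special case of \cite{Smale}.
\item[(K)] Let $G=G_1\triangleright G_2\triangleright\dots\triangleright G_{k+1}=1$, with $S_j=G_j/G_{j+1}$. Put $W_{k+1}=1$ and $W_j=W_{j+1}^{S_j}\rtimes S_j$, where $S_j$ permutes the factors by translation. Then $G$ embeds in $W_1$ \cite{KK}.
\item[(Sh)] For a subgroup $C$ of a finite group $\Delta$, restriction to $C$ followed by projection to the trivial coset gives an isomorphism $H^2(\Delta,\IF_p[\Delta/C])\cong H^2(C,\IF_p)$ \cite[Ch.~III]{Brown}.
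\end{enumerate}

\section{Automorphisms of higher Schoen manifolds}\label{s:schoen}

Fix an odd prime $p$. We first construct a substitute for a rational elliptic surface with a torsion section, and then a substitute for the fiber product.

\subsection{The pencil}

Let $V$ be the space of binary forms of degree $p$, which we write as polynomials of degree at most $p$ in $t$. A point $x\in(\IP^1)^p$ determines, up to scale, the form $P_x=\prod_i(t-x_i)$ with roots $x_1,\dots,x_p$. A linear functional on $V$ thus defines a section of $\co(1,\dots,1)$ whose zero locus is invariant under the symmetric group $S_p$.

Let $\tau$ be the involution $x_i\mapsto-x_i$ of $(\IP^1)^p$, and split $V=V^+\oplus V^-$ into even and odd polynomials. Choose a functional $\ell$ vanishing on $V^+$ and two functionals $u,v$ vanishing on $V^-$. Put
\[
Y=\{\ell=0\},\qquad N=\{\ell=u=v=0\}\subset(\IP^1)^p .
\]
Both are invariant under $S_p\times\langle\tau\rangle$. Let $\Phi\subset Y$ be the set of points which are fixed by $\tau$ or have all coordinates equal.

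\begin{lemma}\label{l:pencil}
For general $\ell,u,v$, the schemes $Y$ and $N$ are smooth, of codimensions $1$ and $3$ in $(\IP^1)^p$. The set $\Phi$ is finite and disjoint from $N$.
\end{lemma}

\begin{proof}
Call $x$ \emph{special} if $P_x$ lies in $V^+$ or in $V^-$. Away from the special points both linear systems are base point free, and Bertini's theorem applies.

Suppose that $P_x$ has $d$ distinct roots, and let $P_x^{\rm red}$ be the form of degree $d$ with these roots. Varying the linear factors of $P_x$ to first order spans the subspace
\[
E_x=(P_x/P_x^{\rm red})\cdot\{\text{forms of degree }d\}\subset V .
\]
Functionals that vanish at $x$ therefore have independent differentials there if and only if their restrictions to $E_x$ are independent.

Now let $x$ be special. Its distinct roots consist of $r$ pairs $\pm a$ with $a\ne0,\infty$, together with at least one of $0,\infty$, because $p$ is odd. The special points with given $r$ form finitely many families of dimension $r$. Since $d\ge2r+1$, the space $E_x$ is the sum of its even and odd parts $E_x^\pm$, each of dimension at least $r+1$. Transversality for $Y$ or for $N$ can fail at $x$ only in one of three ways:
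\begin{enumerate}
\item $\ell$ vanishes on $E_x^-$;
\item $P_x\in V^-$, $\ell(P_x)=0$, and $u,v$ are dependent on $E_x^+$;
\item $P_x\in V^+$, $u(P_x)=v(P_x)=0$, and $u,v$ are dependent on $E_x^+/\IC P_x$.
\end{enumerate}
In the space of triples $(\ell,u,v)$ these conditions have codimension at least $r+1$, $1+r$ and $2+\max(r-1,0)$ respectively. Each of these numbers exceeds $r$. Hence a general triple satisfies none of the conditions at any special point.

The fixed points of $\tau$ are the finitely many $x$ with $P_x=t^k$. For general choices $\ell(t^k)\neq0$ when $k$ is odd and $u(t^k)\ne0$ when $k$ is even, so none of them lies in $N$. The $p$-th powers span $V$, so $Y$ meets the diagonal in finitely many points. The only $p$-th power in $V^-$ is $t^p$, and it does not give a point of $Y$. A general $u$ is therefore non-zero at all diagonal points of $Y$.
\end{proof}

By adjunction $-K_Y=\co(1,\dots,1)|_Y$, so $Y$ is a Fano manifold of even dimension $p-1$. Let $B$ be the blow-up of $Y$ along $N$. The pencil $(u:v)$ defines a morphism
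\[
\beta:B\to\IP^1,\qquad -K_B=\beta^*\co(1).
\]
The group $S_p\times\langle\tau\rangle$ acts on $B$ and preserves each fiber. We regard $\Phi$ as a finite subset of $B$. It contains all fixed points of $\tau$ and of any $p$-cycle.

\begin{remark}
For $p=3$, $B$ is a rational elliptic surface on which $\tau$ and a $3$-cycle generate a group of translations of order $6$. It is the surface with fibers $I_6,I_3,I_2,I_1$ used in \cite{BD}.
\end{remark}

\subsection{The fiber product}

Let $m\ge3$, and let $H\subset(\IP^1)^m$ be the zero locus of a general symmetric form $h$ of multidegree $(1,\dots,1)$. Define
\[
Z(p,m)=\{(b_1,\dots,b_m)\in B^m : (\beta(b_1),\dots,\beta(b_m))\in H\}.
\]
For $m=2$ and $p=3$ the same formula gives a Schoen threefold. The group $(S_p^m\rtimes S_m)\times\langle\tau\rangle$ acts on $Z(p,m)$, with $\tau$ acting on all factors at once.

\begin{proposition}\label{p:schoen}
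$Z=Z(p,m)$ is a block of dimension $m(p-1)-1$. Moreover:
\begin{enumerate}
\item $\tau$ has no fixed point on $Z$, and neither has $(w_1,\dots,w_m)\in S_p^m$ if every $w_i$ is a $p$-cycle;
\item $\eps(\tau)=1$, and $\eps(w_1,\dots,w_m;\rho)=\prod_i\sgn(w_i)$ on $S_p^m\rtimes S_m$.
\end{enumerate}
\end{proposition}

\begin{proof}
The symmetric forms are pulled back from hyperplanes of ${\rm Sym}^m\IP^1=\IP^m$, so they have no base points. Hence $Z$ is a smooth anticanonical divisor of $B^m$ and misses the finite set $\Phi^m$. This proves (1) and shows that $K_Z$ is trivial. We have $H^i(B^m,\co)=0$ for $i>0$. The sequence
\[
0\to K_{B^m}\to\co_{B^m}\to\co_Z\to0
\]
and Serre duality then show that $Z$ is connected and that $H^i(Z,\co_Z)=0$ for $0<i<\dim Z$.

Substituting $(u,v)$ for each pair of variables of $h$ defines an ample divisor $Z'\subset Y^m$. It is simply connected by (L). The blow-down maps $Z$ to $Z'$. Over a point of $Z'$ with exactly $j$ coordinates in $N$, the fiber is a point if $j=0$. If $j\geq1$ it is the zero locus of a multilinear form, possibly zero, on $(\IP^1)^j$. Such a locus is non-empty, connected and simply connected: this is clear for $j\le2$, and follows from (L) for $j\ge3$. By (S), $Z$ is simply connected.

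For (2), consider the rational top form
\[
\theta=\Res_Y\frac{dx_1\wedge\dots\wedge dx_p}{\ell(P_x)\,u(P_x)} .
\]
On $B$ it has a simple pole along the fiber $u=0$ and no other zeros or poles, and $w\in S_p$ multiplies it by $\sgn(w)$. Write $h$ as a polynomial in the affine coordinates $z_i=(v/u)(b_i)$. Then
\[
\omega_Z=\Res_Z\frac{\theta_1\wedge\dots\wedge\theta_m}{h(z_1,\dots,z_m)} .
\]
The forms $\theta_i$ have even degree and $h$ is symmetric, which gives the formula for $\eps$. Finally $\eps(\tau)=1$ by lemma \ref{l:free}.
\end{proof}

\begin{corollary}\label{c:prime}
For every prime $p$, including $2$, there is a block $Z^{(p)}$ with an action of a group $K_p=\IZ_p\rtimes C_p$, where $C_p$ is a $2$-group, such that $\IZ_p$ acts freely and $\eps(K_p)=\{\pm1\}$.
\end{corollary}

\begin{proof}
For $p$ odd let $C_p$ be the Sylow $2$-subgroup of $\IF_p^\times$, so that $K_p\subset S_p$ is a group of affine permutations. A generator of $C_p$ is a product of an odd number of cycles of even length, hence is an odd permutation. Let $K_p$ act diagonally on $Z^{(p)}=Z(p,3)$. For $p=2$ take $Z^{(2)}=Z(3,3)$, with $\IZ_2=\langle\tau\rangle$ and with $C_2$ generated by a transposition acting diagonally.
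\end{proof}

\begin{corollary}\label{c:dihedral}
Let $q=p^a$ with $p\equiv3\pmod4$ and $a\ge0$. There is a block with an action of $(\IZ_q\rtimes\langle\iota\rangle)\times\langle\tau\rangle$, where $\iota$ and $\tau$ are involutions and $\iota$ inverts $\IZ_q$, such that $\IZ_q\times\langle\tau\rangle$ acts freely and $\eps(\iota)=-1$.
\end{corollary}

\begin{proof}
The case $a=0$ follows from the case $a=1$, so assume $a\ge1$. Let $\IZ_q$ act by translation, and $\iota$ by negation, on three disjoint copies of the set $\IZ_q$. Partition each copy into the cosets of the subgroup of order $p$. This gives $m=3q/p$ parts of size $p$, and an embedding of $\IZ_q\rtimes\langle\iota\rangle$ in $S_p^m\rtimes S_m$. Take the block $Z(p,m)$.

An element of order $p$ in $\IZ_q$ is a $p$-cycle on every part. By proposition \ref{p:schoen}, no element of prime order in $\IZ_q\times\langle\tau\rangle$ has a fixed point, so this group acts freely. The involution $\iota$ preserves exactly three parts, acting on each by $(p-1)/2$ transpositions, and it exchanges the other parts in pairs. The exchanged pairs contribute $1$ to $\eps$. Hence $\eps(\iota)=(-1)^{3(p-1)/2}=-1$.
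\end{proof}

\section{The Fermat factors}\label{s:fermat}

The second kind of block makes a normal elementary abelian subgroup of any rank act freely.

\begin{lemma}\label{l:minors}
Let a finite group $T$ act freely on finite sets $I$ and $J$. There is a complex matrix $(a_{ij})_{i\in I,\,j\in J}$, with $a_{ti,tj}=a_{ij}$ for all $t\in T$, all of whose square submatrices are invertible.
\end{lemma}

\begin{proof}
Assign an indeterminate to each orbit of $T$ on $I\times J$. It suffices to show that every minor is a non-zero polynomial. As the actions are free, an indeterminate occurs at most once in each row and each column. Given a square submatrix, choose an indeterminate $a$ that occurs in it, say $r$ times. The coefficient of $a^r$ in the determinant is, up to sign, the minor obtained by deleting those $r$ rows and columns. This is non-zero by induction on the size, the empty minor being $1$.
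\end{proof}

\begin{proposition}\label{p:fermat}
Let $M$ be a normal elementary abelian $p$-subgroup of a finite group $\Gamma$. Then $\Gamma$ acts on a block $Q$ in such a way that $M$ acts freely and $\eps$ is trivial on $\Gamma$.
\end{proposition}

\begin{proof}
Put $T=\Gamma/M$. The regular representation $\IC[\Gamma]$ has a basis of vectors $\gamma e_\chi$, where $\gamma$ runs over representatives of $T$ and $e_\chi$ runs over the primitive idempotents of $\IC[M]$. In this basis $\Gamma$ acts by monomial matrices whose non-zero entries are $p$-th roots of unity. The subgroup $M$ acts diagonally, and $T$ permutes the coordinate axes freely.

Let $n=4|\Gamma|$ and $U=\IC[\Gamma]^{4}\oplus\IC[\Gamma]^{4(p-1)}$. Index the coordinates of the two summands by $I$ and $J$, so that $|I|=n$ and $\dim U=pn$. With $(a_{ij})$ as in lemma \ref{l:minors}, define $Q\subset\IP(U)$ by
\begin{equation}\label{e:fermat}
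x_i^p=\sum_{j\in J}a_{ij}\,x_j^p,\qquad i\in I .
\end{equation}
The group $\Gamma$ permutes these equations.

Any $n$ columns of the coefficient matrix of \eqref{e:fermat} are independent. So every point of $Q$ has at least $n+1$ non-zero coordinates, and the Jacobian has rank $n$ there. Thus $Q$ is a smooth complete intersection of $n$ hypersurfaces of degree $p$ in $\IP^{pn-1}$. Its canonical bundle is trivial and its dimension $(p-1)n-1$ is odd and at least $3$, so it is a block.

A non-trivial element of $M$ has order $p$ and acts on $U$ by a multiple of the regular representation of $\IZ_p$. Its eigenspaces are coordinate subspaces of dimension $n$, and these contain no point of $Q$. Hence $M$ acts freely.

By the residue formula for $\omega_Q$, the character $\eps$ is the ratio of the determinants of the actions of $\Gamma$ on the coordinates and on the equations. Each of these representations is an even multiple of a permutation representation. So $\eps=1$.
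\end{proof}

\section{The wreath products}\label{s:wreath}

\subsection{Simple groups}

\begin{definition}\label{d:suitable}
Let $S$ be a finite simple group, possibly of prime order. A \emph{suitable pair} $(F,K)$ for $S$ consists of a product of blocks $F$ and a finite group $K\supset S$ acting on $F$, such that:
\begin{enumerate}
\item the translation action of $S$ on itself extends to an action of $K$ on the set $S$;
\item $S$ acts freely on $F$;
\item $R(F)^K=\IC$, and $K$ acts on $H^0(F,K_F)$ by signs;
\item if an element of $K$ of odd prime order $q$ has a fixed point, then $S$ is non-abelian and $q$ divides $|S|$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:suitable}
Every finite simple group has a suitable pair.
\end{lemma}

\begin{proof}
For $S=\IZ_p$ take $(Z^{(p)},K_p)$ from corollary \ref{c:prime}, with $K_p$ acting on $\IZ_p=K_p/C_p$. Condition (4) holds because every element of odd order in $K_p$ lies in $\IZ_p$.

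Let $S$ be non-abelian. For each subgroup $C\subset S$ of prime order $p$, identify $C$ with $\IZ_p\subset K_p$ and put
\[
F_C=\{f:S\to Z^{(p)} \mid f(cs)=c\,f(s)\text{ for all }c\in C,\ s\in S\},\qquad (gf)(s)=f(sg).
\]
A non-trivial $c\in C$ has no fixed point on $F_C$, since $(cf)(1)=c\,f(1)$. So $S$ acts freely on $F=\prod_CF_C$.

A choice of coset representatives identifies $F_C$ with a product of copies of $Z^{(p)}$ indexed by $C\backslash S$. An element of $S$ then acts by its permutation of the cosets, followed by elements of $\IZ_p$ on the factors. This embeds $S$ in
\[
K=\Big(\prod_C K_{|C|}^{\,C\backslash S}\Big)\rtimes S
\]
as a section of the projection $K\to S$, and that projection gives (1). Condition (3) holds because the normal subgroup contains, for each factor, an element that acts on this factor alone and negates its volume form. Every odd prime dividing $|K|$ divides $|S|$, which gives (4).
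\end{proof}

\subsection{Arbitrary groups}

Let $G$ be a non-trivial finite group. Let $\Pi$ be the set consisting of $2$ and of the primes that divide the order of a non-abelian composition factor of $G$.

\begin{proposition}\label{p:tree}
There is a finite group $\Delta\supset G$ acting on a product of blocks $F$ such that:
\begin{enumerate}
\item $G$ acts freely on $F$;
\item $R(F)^\Delta=\IC$, and $\Delta$ acts on $H^0(F,K_F)$ through a character $\delta:\Delta\to\{\pm1\}$;
\item an element of $\Delta$ of prime order $q\notin\Pi$ has no fixed point on $F$.
\end{enumerate}
If $G$ is solvable, so is $\Delta$.
\end{proposition}

\begin{proof}
Take a composition series of $G$ with factors $S_1,\dots,S_k$, and let $W_j$ be as in (K). Let $(F_j,K_j)$ be the suitable pair for $S_j$ given by lemma \ref{l:suitable}. Starting from $\Delta_{k+1}=1$ and a point $F'_{k+1}$, define
\[
\Delta_j=\Delta_{j+1}^{S_j}\rtimes K_j,\qquad F'_j=F_j\times(F'_{j+1})^{S_j}.
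\]
Here $\Delta_{j+1}^{S_j}$ acts trivially on $F_j$ and componentwise on the second factor. The group $K_j$ acts on $F_j$ and permutes the copies of $F'_{j+1}$ through its action on $S_j$. We have $W_j\subset\Delta_j$. We prove (1)--(3) for $W_j\subset\Delta_j$ acting on $F'_j$, by descending induction on $j$.

Let $g\ne1$ either lie in $W_j$ or have prime order $q\notin\Pi$. Suppose that its image in $K_j$ is non-trivial. This image lies in $S_j$ or has order $q$, so it has no fixed point on $F_j$. If the image is trivial, then $g$ acts componentwise on $(F'_{j+1})^{S_j}$. One of its components is non-trivial, and lies in $W_{j+1}$ or has order $q$. By induction that component has no fixed point. This proves (1) and (3).

By induction and the K\"unneth formula, the invariants of $\Delta_{j+1}^{S_j}$ in $R(F'_j)$ are $R(F_j)$. The invariants of $K_j$ in this algebra are the constants. Both subgroups act on the top form by signs. This proves (2).

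Take $\Delta=\Delta_1$ and $F=F'_1$, and embed $G$ in $W_1$ by (K). If all $S_j$ have prime order then all $K_j$ are solvable, and so is $\Delta$.
\end{proof}

\subsection{Removing the remaining fixed points}

\begin{lemma}\label{l:ext}
With $\Delta$ and $F$ as in proposition \ref{p:tree}, there is an extension
\[
1\to M\to\Gamma\to\Delta\to1,\qquad M=\prod_{p\in\Pi}M_p,
\]
with $M_p$ a finite elementary abelian $p$-group, such that:
\begin{enumerate}
\item the extension splits over $G$;
\item an element of $\Gamma$ of prime order either lies in $M$ or has no fixed point on $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the set of subgroups of $\Delta$ of prime order that have a fixed point on $F$. It is closed under conjugation, and the orders of its members lie in $\Pi$. Put
\[
M_p=\bigoplus_{C\in\mathcal B,\ |C|=p}\IF_p[\Delta/C].
\]
For each $C\in\mathcal B$ of order $p$, use (Sh) to choose a class in $H^2(\Delta,\IF_p[\Delta/C])$ corresponding to a non-zero element of $H^2(C,\IF_p)\cong\IF_p$. Let $\Gamma$ be the extension defined by the sum of these classes.

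The restriction of this sum to any $C\in\mathcal B$ is non-zero, as its component indexed by $C$ shows. An element of $\Gamma\setminus M$ of prime order generates a subgroup that splits the extension over its image. That image is therefore not in $\mathcal B$, which proves (2).

Since $G$ acts freely on $F$, it contains no member of $\mathcal B$. So it acts freely on each $\Delta/C$, and each $M_p$ is a free $\IF_p[G]$-module. Hence $H^2(G,M)=0$, which proves (1).
\end{proof}

\section{Non-simply connected quotients}\label{s:main}

\subsection{The main theorem}

\begin{theorem}\label{t:main}
Let $G$ be a finite group, and let $s$ be the number of odd primes that divide the order of some non-abelian composition factor of $G$. There are a finite group $\Gamma\supset G$ and projective manifolds $X,X'$ with $\pi_1(X)\cong\pi_1(X')\cong\Gamma$, such that:
\begin{enumerate}
\item $K_X^{\otimes2}$ is trivial, and $R(X)$ is an exterior algebra on $s+1$ generators of odd degree;
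\item $K_{X'}$ is trivial, and $\dim R(X')=2^{s+2}$.
\end{enumerate}
In particular, if $G$ is solvable, then $X$ has exactly one non-constant holomorphic form up to scale, and
\[
\sum_{0<i<\dim X'}h^{i,0}(X')=2 .
\]
In that case $\Gamma$ can be taken solvable.
\end{theorem}

\begin{proof}
We may assume $G\neq1$. Take $F$, $\Delta$ and $\delta$ from proposition \ref{p:tree}, and $\Gamma$ from lemma \ref{l:ext}. Then $G$ embeds in $\Gamma$, and $\Gamma$ is solvable if $G$ is. The set $\Pi$ has $s+1$ elements. For $p\in\Pi$ let $Q_p$ be the block given by proposition \ref{p:fermat} for the normal subgroup $M_p$ of $\Gamma$. Let $\Gamma$ act diagonally on
\[
\tilde X=F\times\prod_{p\in\Pi}Q_p .
\]
An element of prime order either has no fixed point on $F$, or lies in some $M_p$ and has no fixed point on $Q_p$. So the action is free, and $X=\tilde X/\Gamma$ has fundamental group $\Gamma$.

The group $\Gamma$ acts trivially on each $R(Q_p)$. Therefore
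\[
R(X)=R(F)^\Delta\otimes\bigotimes_{p\in\Pi}R(Q_p)=\bigotimes_{p\in\Pi}R(Q_p),
\]
which is the exterior algebra on the forms $\omega_{Q_p}$. The group acts on the volume form of $\tilde X$ through $\delta$, so $K_X^{\otimes2}$ is trivial. This proves (1).

For (2), take a block $Z$ with an involution $\iota$ such that $\eps(\iota)=-1$, as in corollary \ref{c:dihedral}. Let $\Gamma$ act on $Z$ through $\delta:\Gamma\to\{\pm1\}\cong\langle\iota\rangle$, and put $X'=(\tilde X\times Z)/\Gamma$. The action is free and preserves the volume form, so $K_{X'}$ is trivial.

The perfect pairing of section \ref{s:products} identifies the $\delta$-eigenspace of $R(F)$ with the dual of $R(F)^\Delta=\IC$. This eigenspace is thus spanned by the volume form $\omega_F$. It follows that $R(F\times Z)^\Gamma$ is spanned by $1$ and $\omega_F\wedge\omega_Z$. Hence $\dim R(X')=2\cdot2^{s+1}$.
\end{proof}

\begin{remark}
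We have $\chi(\co_X)=0$, and a manifold with this property must carry a non-constant holomorphic form. For solvable $G$ the manifold $X$ thus has as few forms as its Euler characteristic allows.
\end{remark}

\subsection{Calabi-Yau quotients}

For the groups of corollary \ref{c:dihedral} the Fermat factor is unnecessary, because the involutions $\tau$ can take over its role.

\begin{theorem}\label{t:cy}
Let $A$ be a finite abelian group such that every prime dividing $|A|$ is congruent to $3$ modulo $4$. Write $A=\IZ_{q_1}\times\dots\times\IZ_{q_r}$, where $r\ge3$ is odd and each $q_i$ is a prime power or $1$. Then there is a Calabi-Yau manifold $X$ with
\[
\pi_1(X)\cong A\rtimes\IZ_2^{\,r-1},
\]
and the commutator subgroup of $\pi_1(X)$ is $A$.
\end{theorem}

\begin{proof}
Let $Z_i$ be the block of corollary \ref{c:dihedral} for $q_i$, with involutions $\iota_i,\tau_i$. Let
\[
D=\{d\in\IF_2^r : d_1+\dots+d_r=0\}.
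\]
Let $A$ act on $\tilde X=Z_1\times\dots\times Z_r$ componentwise. Let $d\in D$ act on $Z_i$ by
\[
\iota_i^{\,d_i}\,\tau_i^{\,d_{i+1}},
\]
with indices taken modulo $r$. This defines an action of $\Gamma=A\rtimes D$, where $d$ acts on $\IZ_{q_i}$ by $(-1)^{d_i}$.

A non-trivial element of $A$ acts freely on some $Z_i$. Consider an element $ad$ with $a\in A$ and $d\ne0$. As $r$ is odd, the entries of $d$ are not all equal to $1$. So there is an index $i$ with $d_i=0$ and $d_{i+1}=1$. On $Z_i$ the element acts as $a_i\tau_i$, which has no fixed point. Thus $\Gamma$ acts freely, and $X=\tilde X/\Gamma$ has fundamental group $\Gamma$.

The forms $\omega_I=\bigwedge_{i\in I}\omega_{Z_i}$, for $I\subset\{1,\dots,r\}$, are a basis of $R(\tilde X)$. They are invariant under $A$ by lemma \ref{l:free}, and $d$ multiplies $\omega_I$ by $(-1)^{\sum_{i\in I}d_i}$. This character of $D$ is trivial exactly when $I$ is empty or is the whole set. Hence $X$ is Calabi-Yau.

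Finally $\Gamma/A$ is abelian, and each $\IZ_{q_i}$ has odd order and is inverted by some element of $D$. So the commutator subgroup is $A$.
\end{proof}

\subsection{Examples}

\subsubsection{Many primes}
For $A=\IZ_3\times\IZ_7\times\IZ_{11}$ the blocks have dimensions $5$, $17$ and $29$. We obtain a Calabi-Yau manifold of dimension $51$ with fundamental group $\IZ_{231}\rtimes\IZ_2^2$. Since there are infinitely many primes congruent to $3$ modulo $4$, the order of a finite Calabi-Yau fundamental group can have arbitrarily many prime divisors.

\subsubsection{Exponential growth}
For $A=\IZ_3^r$ with $r\ge3$ odd, we obtain a Calabi-Yau manifold of dimension $5r$ whose fundamental group has order $6^r/2$.

\subsubsection{Non-solvable groups}
If every non-abelian composition factor of $G$ is $A_5$ or $A_6$, then $s=2$. Theorem \ref{t:main} gives $\dim R(X)=8$, however large $G$ is.

\section{Outlook}\label{s:outlook}

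We have shown that, in high dimension, a Ricci-flat K\"ahler manifold with a single non-constant holomorphic form can contain any finite solvable group in its finite fundamental group. The following questions remain.

\begin{itemize}
\item Does every finite solvable group embed in the fundamental group of a Calabi-Yau manifold? In theorem \ref{t:main} one would have to negate the volume form of the last factor. An element that does so has fixed points on that factor, and so do all its powers. They would then have to act freely elsewhere, which we can arrange only in the setting of theorem \ref{t:cy}.

\item Can the congruence condition in theorem \ref{t:cy} be removed? It enters only through the sign $(-1)^{(p-1)/2}$ in corollary \ref{c:dihedral}. Any block with the properties listed there for $p\equiv1\pmod4$ could be used in the same proof.

\item Is the dependence on $s$ in theorem \ref{t:main} necessary? We know of no Calabi-Yau manifold with a non-solvable finite fundamental group.

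\item Which finite groups act freely on a single block? This is the question for holonomy $SU(n)$, and the one relevant to string compactification when $n=3$. Our method distributes the elements of a group among different factors, so it does not address this case.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Beauville} A.~Beauville, \emph{A Calabi-Yau threefold with non-abelian fundamental group}, in New Trends in Algebraic Geometry (Warwick, 1996), Cambridge Univ. Press, 1999, 13--17.

\bibitem{BPS} S.~Billi, A.~J.~Palomino and A.~Sarti, \emph{Quotients of Calabi-Yau generalized Fermat manifolds and log Enriques varieties}, arXiv:2610.21752.

\bibitem{BH} L.~Borisov and Z.~Hua, \emph{On Calabi-Yau threefolds with large nonabelian fundamental groups}, arXiv:math/0609728.

\bibitem{BD} V.~Bouchard and R.~Donagi, \emph{On a class of non-simply connected Calabi-Yau threefolds}, arXiv:0704.3096.

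\bibitem{Braun1} V.~Braun, \emph{On free quotients of complete intersection Calabi-Yau manifolds}, JHEP 04 (2011) 005.

\bibitem{Braun2} V.~Braun, \emph{The 24-cell and Calabi-Yau threefolds with Hodge numbers $(1,1)$}, arXiv:1102.4880.

\bibitem{Brown} K.~S.~Brown, \emph{Cohomology of Groups}, Springer, 1982.

\bibitem{CD} P.~Candelas and R.~Davies, \emph{New Calabi-Yau manifolds with small Hodge numbers}, arXiv:0809.4681.

\bibitem{Charlap} L.~S.~Charlap, \emph{Bieberbach Groups and Flat Manifolds}, Springer, 1986.

\bibitem{Halenda} M.~Ha{\l}enda, \emph{Complex Hantzsche-Wendt manifolds}, arXiv:1511.02666.

\bibitem{HK} K.~Hashimoto and A.~Kanazawa, \emph{Calabi-Yau threefolds of type K (I): Classification}, arXiv:1409.7601.

\bibitem{KK} M.~Krasner and L.~Kaloujnine, \emph{Produit complet des groupes de permutations et probl\`eme d'extension de groupes III}, Acta Sci. Math. (Szeged) 14 (1951), 69--82.

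\bibitem{Laz} R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem{OS} K.~Oguiso and J.~Sakurai, \emph{Calabi-Yau threefolds of quotient type}, arXiv:math/9909175.

\bibitem{Schoen} C.~Schoen, \emph{On fiber products of rational elliptic surfaces with section}, Math. Z. 197 (1988), 177--199.

\bibitem{Serre} J.-P.~Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium Internacional de Topolog\'ia Algebraica, Mexico City, 1958, 24--53.

\bibitem{Smale} S.~Smale, \emph{A Vietoris mapping theorem for homotopy}, Proc. Amer. Math. Soc. 8 (1957), 604--610.

\bibitem{Sz} A.~Szczepa\'nski, \emph{Aspherical manifolds with the $\mathbb Q$-homology of a sphere}, Mathematika 30 (1983), 291--294.

\end{thebibliography}

\end{document}
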